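\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}

\title{Competing first passage percolation on random regular graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two infections spread over a random regular graph, and each vertex is kept by the first one to reach it. Antunovi\'c, Dekel, Mossel and Peres found the asymptotic sizes of the two final sets and of the boundary between them, allowing different rates, different initial sizes and a head start for one infection. We give a short proof of these results in full, with the sharp constants and the limit laws.

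In continuous time the drift of each infection is exactly its size times a linear combination of two quantities common to both. This gives exact martingales, whose variances are controlled by one deterministic inequality. The same argument handles fixed and growing initial sets, and it uses no theory of urns.
\end{abstract}

\section{Introduction}

In first passage percolation with exponential passage times, an infection crosses every edge leaving the infected set at a constant rate. H\"aggstr\"om and Pemantle \cite{HP} introduced the version with two infections, blue and red, in which a vertex belongs for good to the color that reaches it first. On a finite graph the basic question is how the vertices are divided in the end.

For random regular graphs this question was answered by Antunovi\'c, Dekel, Mossel and Peres \cite{ADMP}, who read the two colors as products competing in a social network. Typically one color takes almost everything, and they determined the size of the other up to a factor $1+o(1)$. This is delicate because the losing color may live on a scale far below that of the graph. Their proof follows an approximate martingale through several regimes of a discrete exploration, and it relies on urn estimates from a companion paper \cite{Ant}. The purpose of this paper is to prove the same results by a much simpler argument.

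\subsection{The process and the main result}

Fix an integer $d\ge3$ and rates $\beta,\rho>0$. Let $G$ be a uniformly chosen simple $d$-regular graph on $\{1,\dots,N\}$, where $dN$ is even. Initially two disjoint nonempty sets $\B_0$ and $\R_0$, of sizes $B_0$ and $R_0$, are colored blue and red. In \emph{competing first passage percolation} (CFPP), an uncolored vertex turns blue at $\beta$ times its number of blue neighbors, and red at $\rho$ times its number of red neighbors. When the process ends there are $B_\fin$ blue vertices, $R_\fin$ red vertices, and $D_\fin$ edges joining the two colors. Limits are as $N\to\infty$ unless stated otherwise, and ``whp'' means with probability tending to $1$.

The following special case of Theorem \ref{thm:large} shows the form of the answer.

\begin{theorem}\label{thm:intro}
Let $(\B_0,\R_0)$ be a uniformly chosen pair of disjoint sets of sizes $B_0=\Theta(N^{\alpha_b})$ and $R_0=\Theta(N^{\alpha_r})$, where $0<\alpha_b,\alpha_r<1$. Name the colors so that $(1-\alpha_b)/\beta\le(1-\alpha_r)/\rho$. Then whp $R_\fin=\Theta\big(N^{\alpha_r+(1-\alpha_b)\rho/\beta}\big)$.
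\end{theorem}

Here is the idea of the proof. Reveal the graph as the colors spread, and count the unmatched half-edges. Let $X$, $Y$ and $Z$ be the numbers of blue, red and uncolored ones, and let $S=X+Y+Z-1$. There are two processes $\theta$ and $u$ for which
\[
\frac{X}{\theta e^{\beta u}},\qquad \frac{Y}{\theta e^{\rho u}},\qquad \frac{Z}{\theta^{d}},\qquad \frac{S}{\theta^{2}}
\]
are martingales. As long as $\theta$ is not small, the first two denominators grow exponentially in time along every trajectory. Doob's inequality then shows that all four ratios are nearly constant after an initial period. Eliminating $u$ expresses $X$ and $Y$ in terms of $\theta$, and the final sizes follow by integration.

\section{Statements of results}

We allow the same initial conditions as \cite{ADMP}.

\begin{definition}
The pair $(\B_0,\R_0)$ is \emph{uniform} if it is chosen uniformly among disjoint pairs of sizes $(B_0,R_0)$. We say that $\B_0$ has a \emph{small center} if the pair is produced as follows, for some $1\le k_0=o(B_0)$. Blue spreads alone from $k_0$ uniformly chosen vertices until it has $B_0$ vertices, and these form $\B_0$. Then $\R_0$ is a uniformly chosen set of $R_0$ uncolored vertices. A small center for $\R_0$ is defined symmetrically. A sequence of initial pairs is \emph{admissible} if it is of one of these three kinds.
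\end{definition}

Let $\delta_B=1-2/d$ if $\B_0$ has a small center, and $\delta_B=1$ otherwise. Define $\delta_R$ in the same way. With $\gamma=\rho/\beta$, put
\[
\sigma_R=\frac{\delta_R}{\delta_B^{\gamma}}\,\gamma\int_0^1\big(t^{1/d}-t^{1-1/d}\big)^{\gamma-1}\dd t,
\qquad
\sigma_R'=\frac{\delta_R}{\delta_B^{\gamma}}\,d(1+\gamma)\int_0^1\big(t-t^{d-1}\big)^{\gamma}\dd t .
\]
The constants $\sigma_B$ and $\sigma_B'$ are obtained by exchanging the colors, which replaces $\gamma$ by $1/\gamma$. Finally let
\[
m_R=R_0(N/B_0)^{\rho/\beta},\qquad m_B=B_0(N/R_0)^{\beta/\rho},
\]
so that $m_B/N=(m_R/N)^{-1/\gamma}$. We write $a\sim b$ if $a/b\to1$, in probability when the quantities are random.

\emph{Throughout the paper the initial pairs are admissible and $B_0+R_0=o(N)$.} The main theorem concerns two growing initial sets.

\begin{theorem}[{\cite[Theorems 2.4 and 2.7 i)]{ADMP}}]\label{thm:large}
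Suppose that $B_0,R_0\to\infty$. There are deterministic sequences $\ol B,\ol R,\ol D$ such that $B_\fin\sim\ol B$, $R_\fin\sim\ol R$ and $D_\fin\sim\ol D$. They have the following properties.
\begin{itemize}
\item[i)] For constants $c,C>0$ depending only on $\rho/\beta$ and $d$,
\[
c\min(m_R,N)\le\ol R\le\min(Cm_R,N),\qquad c\min(m_B,N)\le\ol B\le\min(Cm_B,N).
\]
\item[ii)] If $\beta=\rho$ and $w=\delta_RR_0/(\delta_BB_0+\delta_RR_0)$, then
\[
\ol R=wN,\qquad \ol B=(1-w)N,\qquad \ol D=(d-2)w(1-w)N.
\]
\item[iii)] If $m_R=o(N)$, then $\ol R\sim\sigma_Rm_R$ and $\ol D\sim\sigma'_Rm_R$. If $m_B=o(N)$, then $\ol B\sim\sigma_Bm_B$ and $\ol D\sim\sigma'_Bm_B$.
\end{itemize}
\end{theorem}

An initial set of fixed size leaves a random factor in the limit. Let $\Gamma(a,b)$ be the law on $(0,\infty)$ with density proportional to $t^{a-1}e^{-bt}$, and let $\Rightarrow$ denote convergence in distribution.

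\begin{theorem}[{\cite[Theorems 2.5 and 2.7 ii)]{ADMP}}]\label{thm:small}
Suppose that $B_0$ and $R_0$ are constant. Let $U$ and $V$ be independent, with laws $\Gamma(\frac{dR_0}{d-2},\frac d{d-2})$ and $\Gamma(\frac{dB_0}{d-2},\frac d{d-2})$ respectively, and let $W$ have law $\mathrm{Beta}(\frac{dR_0}{d-2},\frac{dB_0}{d-2})$. Then
\begin{align*}
N^{-1}(R_\fin,B_\fin,D_\fin)&\Rightarrow\big(W,\,1-W,\,(d-2)W(1-W)\big)&&\text{if }\rho=\beta,\\
N^{-\rho/\beta}(R_\fin,D_\fin)&\Rightarrow UV^{-\rho/\beta}(\sigma_R,\sigma_R')&&\text{if }\rho<\beta,\\
N^{-\beta/\rho}(B_\fin,D_\fin)&\Rightarrow VU^{-\beta/\rho}(\sigma_B,\sigma_B')&&\text{if }\rho>\beta.
\end{align*}
\end{theorem}

\begin{theorem}[{\cite[Theorems 2.6 and 2.7 iii)]{ADMP}}]\label{thm:mixed}
Suppose that $B_0$ is constant and $R_0\to\infty$, and let $V$ be as above. If $(N/R_0)^{\beta/\rho}=o(N)$, which is automatic for $\beta\le\rho$, then
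\[
(N/R_0)^{-\beta/\rho}(B_\fin,D_\fin)\Rightarrow V(\sigma_B,\sigma_B').
\]
If $R_0N^{\rho/\beta}=o(N)$, then
\[
\big(R_0N^{\rho/\beta}\big)^{-1}(R_\fin,D_\fin)\Rightarrow V^{-\rho/\beta}(\sigma_R,\sigma_R').
\]
\end{theorem}

\subsection{Remarks}

The sequences in Theorem \ref{thm:large} matter only up to a factor $1+o(1)$, so part iii) may also be written with equalities, as it is in \cite{ADMP}. We follow the numbering of the arXiv version of that paper. Its Theorem 2.5 lists the laws of $U$ and $V$ in the opposite order to its Theorem 2.7 ii). The latter order is the correct one and is used here. The comparison result for the torus in \cite{ADMP} is a separate consequence of the shape theorem, and we do not discuss it.

No lemma of \cite{ADMP} or \cite{Ant} is used below. We need only the basic properties of the configuration model, Doob's inequalities, the representation of a Markov chain by Poisson processes, and the limit law of a linear birth process. The last of these is needed only for initial sets of fixed size.

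\subsection{Related work}

The three theorems are due to Antunovi\'c, Dekel, Mossel and Peres \cite{ADMP}, and so is the reduction to the chain $(X,Y,Z)$. Eliminating $\theta$ and $u$ from our martingales essentially recovers their nearly conserved quantity. They estimate its increments by Taylor expansion, with errors that depend on $X$ and $Y$ themselves. This leads to a bootstrap, a case analysis in which the colors exchange roles, and a separate study of late times. Fixed initial sets then require further couplings and Janson's theorem on unbalanced urns \cite{Jan}. Our contribution is to keep the two colors in separate exact martingales with common $\theta$ and $u$, and to bound their variances by inequality \eqref{eq:key}. The estimates of \cite{Ant} for $Z$ and $X+Y$ are also no longer needed. Two of our ingredients do appear there in discrete time: the normalization of $Z$ by its accumulated drift, and the fact that $Z/S$ is a supermartingale.

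Ahlberg, Deijfen and Janson \cite{ADJ} treat general degrees of finite variance and fixed initial sets. They use the same continuous time exploration, and compare it with branching processes on bounded time intervals, as we do. This use of branching processes goes back to Athreya and Karlin \cite{AK}. For equal rates, \cite{ADJ} shows that $X/(X+Y)$ is a martingale. For unequal rates it proves that the slower color gets $o(N)$ vertices, without determining how many. Degrees of infinite variance lead to different behavior, as shown by Deijfen and van der Hofstad \cite{DH}.

The variable $\theta$ is familiar from the equations of Volz \cite{Volz} for epidemics on networks. See Miller \cite{Mil} for such equations with two competing diseases, and Janson, Luczak and Windridge \cite{JLW} for a law of large numbers with one disease. Dividing a process by the exponential of its integrated relative drift is a standard way to obtain a martingale \cite[Section 4.3]{EK}.

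\section{Coupling with the configuration model}\label{sec:cm}

Give each vertex $d$ half-edges and match all $dN$ of them uniformly at random. The resulting multigraph is simple with probability bounded away from zero as $N\to\infty$, and on that event it has the law of $G$ \cite{Bol}. Convergence in probability therefore carries over from this model to $G$.

We reveal the matching gradually. A half-edge is \emph{free} until its partner is revealed, and a free half-edge at a colored vertex is \emph{active}. Each active half-edge \emph{rings} at rate $\beta$ if it is blue and at rate $\rho$ if it is red. At a ring we reveal its partner. If the partner's vertex is uncolored, it takes the color of the ringing half-edge. Otherwise we call the ring a \emph{collision}. Revealed edges have both ends colored, so every edge from a colored to an uncolored vertex carries an active half-edge. Given the graph, the colors therefore evolve as CFPP.

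Time $0$ is the moment when both initial sets are in place. A set with a small center is grown by the same exploration before time $0$, and the edges revealed then stay revealed.

Let $X_t$ and $Y_t$ be the numbers of active blue and red half-edges, and $Z_t$ the number of half-edges at uncolored vertices. Given the history of the exploration, the free half-edges are matched uniformly. A ringing half-edge thus has
\[
S=X+Y+Z-1
\]
equally likely partners. Note that $S$ is odd, so it never vanishes. The triple $(X,Y,Z)$ is a Markov chain with the following transitions.
\begin{equation}\label{eq:rates}
\begin{array}{l|c|c}
\text{event}&\text{change of }(X,Y,Z)&\text{rate}\\ \hline
\text{new blue vertex}&(d-2,\,0,\,-d)&\beta XZ/S\\
\text{new red vertex}&(0,\,d-2,\,-d)&\rho YZ/S\\
\text{blue--blue collision}&(-2,\,0,\,0)&\beta X(X-1)/S\\
\text{red--red collision}&(0,\,-2,\,0)&\rho Y(Y-1)/S\\
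\text{blue--red collision}&(-1,\,-1,\,0)&(\beta+\rho)XY/S
\end{array}
\end{equation}
After finitely many rings $X=Y=0$ and the chain stops. The total number of transitions of the second kind is $R_\fin-R_0$, and that of the last kind is $D_\fin$.

Clearly $Z_0\sim S_0\sim dN$. The next lemma gives the rest of the initial state.

\begin{lemma}\label{lem:start}
A set grown from a small center whp reaches its prescribed size. In all cases $X_0\sim d\delta_BB_0$ and $Y_0\sim d\delta_RR_0$.
\end{lemma}

\begin{proof}
A color without a small center starts with exactly $d$ active half-edges per vertex. So suppose that $\B_0$ has a small center. For $k\le B_0$, let $H_k$ count the collisions during its growth while at most $k$ vertices are colored. This period contains at most $dk$ rings, and each is a collision with conditional probability at most $k/(N-k)$. Hence $\E H_k=O(k^2/N)$.

With $j$ colored vertices and $H$ collisions, the number of active half-edges is
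\begin{equation}\label{eq:count}
(d-2)j+2k_0-2H .
\end{equation}
If it vanishes at some $j\in(k/2,k]$, then $H_k\ge k/4$, which has probability $O(k/N)$ by Markov's inequality. Summing over $k=B_0,B_0/2,B_0/4,\dots$ shows that the growth halts early with probability $O(B_0/N)=o(1)$. Since $k_0$ and $\E H_{B_0}$ are $o(B_0)$, taking $j=B_0$ in \eqref{eq:count} gives $X_0\sim(d-2)B_0$.
\end{proof}

Next we define the \emph{effective initial sizes} $V$ of blue and $U$ of red. If $B_0\to\infty$, put $V=\delta_BB_0$. For constant $B_0$ we need to specify the clocks. Take unit rate Poisson processes $\Pi_B$ and $\Pi_R$, independent of each other, of the matching, and of everything before time $0$. Let the number of blue rings in $[0,t]$ be $\Pi_B(\beta\int_0^tX_v\dd v)$, each ring being assigned to a uniformly chosen active blue half-edge. Red uses $\Pi_R$ in the same way. Until the first collision involving a blue half-edge, $X$ coincides with the linear birth process
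\[
\widehat X_t=dB_0+(d-2)\,\Pi_B\Big(\beta\int_0^t\widehat X_v\dd v\Big).
\]
The process $e^{-\beta(d-2)t}\widehat X_t$ is a positive martingale. The number of births by time $t$ is negative binomial, with shape $\frac{dB_0}{d-2}$ and success probability $e^{-\beta(d-2)t}$. These two classical facts show that the limit
\begin{equation}\label{eq:V}
V=\frac1d\lim_{t\to\infty}e^{-\beta(d-2)t}\widehat X_t
\end{equation}
exists almost surely and has law $\Gamma(\frac{dB_0}{d-2},\frac d{d-2})$. Define $U$ in the same way for red. By construction $U$, $V$ and the matching are independent. In particular, conditioning on a simple graph does not change the law of $(U,V)$.

It remains to describe the limit. Put $h(s)=s-s^{d-1}$. For $K>0$ and $0<s<1$, let $x=x(s)$ and $y=y(s)$ be the unique positive solution of
\begin{equation}\label{eq:xy}
x+y=h(s),\qquad y=Kx^{\gamma}.
\end{equation}
Let $F_B(K)$, $F_R(K)$ and $F_D(K)$ be the integrals over $0<s<1$ of
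\[
f_B=d\,s^{d-1}\frac{\beta x}{\beta x+\rho y},\qquad
f_R=d\,s^{d-1}\frac{\rho y}{\beta x+\rho y},\qquad
f_D=d\,\frac{(\beta+\rho)xy}{\beta x+\rho y}.
\]
All the results follow from one estimate, proved in Section \ref{sec:proof}.

\begin{theorem}\label{thm:core}
Suppose that each of $B_0$ and $R_0$ is either constant or tends to infinity, and let
\[
K=\frac{U/N}{(V/N)^{\gamma}} .
\]
Then $B_\fin\sim NF_B(K)$, $R_\fin\sim NF_R(K)$ and $D_\fin\sim NF_D(K)$. This holds in the configuration model, and hence also on $G$.
\end{theorem}

The statement is symmetric in the colors. Exchanging them swaps $x$ with $y$ and $f_B$ with $f_R$, and replaces $(\gamma,K)$ by $(1/\gamma,K^{-1/\gamma})$.

\section{Deducing the main theorems}

We first collect some elementary properties of the integrals. Write $a\wedge b=\min(a,b)$ and $\alpha=1\wedge\gamma$. Since
\begin{equation}\label{eq:h}
s(1-s)\le h(s)\le d\,s(1-s),
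\end{equation}
the function $h^{\alpha-1}$ is integrable on $(0,1)$.

\begin{lemma}\label{lem:F}
The following hold with constants $c,C>0$ depending only on $\gamma$ and $d$.
\begin{itemize}
\item[i)] $y\le(1\wedge K)h^{\alpha}$, and both $f_R$ and $f_D$ are at most $C(1\wedge K)h^{\alpha-1}$.
\item[ii)] $c(1\wedge K)\le F_R(K)\le1\wedge CK$, and $F_D(K)\ge c\,(K\wedge K^{-1/\gamma})$.
\item[iii)] If $\gamma=1$, then $F_R(K)=K/(1+K)$ and $F_D(K)=(d-2)K/(1+K)^2$.
\item[iv)] As $K\to0$,
\[
\frac{F_R(K)}K\to\gamma\int_0^1\big(t^{1/d}-t^{1-1/d}\big)^{\gamma-1}\dd t,\qquad
\frac{F_D(K)}K\to d(1+\gamma)\int_0^1h(s)^\gamma\dd s .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $y\le h\wedge Kh^\gamma$ and $h\le1$, and both $f_R$ and $f_D$ are at most $Cy/h$. This gives i). Together with $F_B+F_R=1$ it gives the upper bound in ii). For $1/3\le s\le2/3$, one of $x$ and $y$ is at least $1/9$. Hence $y\ge c(1\wedge K)$ and $x\ge c(1\wedge K^{-1/\gamma})$ there. The lower bounds follow, as $f_R\ge cy$ and $f_D\ge cxy$ on this interval.

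For iii), use $x=h/(1+K)$, $y=Kh/(1+K)$ and $\int_0^1h=(d-2)/(2d)$. As $K\to0$ we have $x\to h$ and $y/K\to h^\gamma$ pointwise. So iv) follows from i) by dominated convergence, with the substitution $t=s^d$ in the first integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Here $K=\delta_R\delta_B^{-\gamma}m_R/N$ is deterministic, and $\delta_B,\delta_R\in[1/3,1]$. By Theorem \ref{thm:core} we may take $\ol B=NF_B(K)$, $\ol R=NF_R(K)$ and $\ol D=NF_D(K)$. The three properties follow from parts ii), iii) and iv) of Lemma \ref{lem:F} and the symmetry of the colors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Apply Theorem \ref{thm:core}, where now $NK=UV^{-\gamma}N^{\gamma}$. If $\gamma=1$, then $K/(1+K)=U/(U+V)$ has the law of $W$, and Lemma \ref{lem:F} iii) applies. If $\gamma<1$, then $K\to0$ in probability and Lemma \ref{lem:F} iv) applies. The case $\gamma>1$ is symmetric.
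\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Now $\delta_B=1$ and
\[
NK^{-1/\gamma}=\delta_R^{-1/\gamma}(N/R_0)^{1/\gamma}V,\qquad NK=\delta_RR_0N^{\gamma}V^{-\gamma}.
\]
In the first case of the theorem $K^{-1/\gamma}\to0$ in probability, and in the second $K\to0$. Apply Theorem \ref{thm:core} and Lemma \ref{lem:F} iv), with the colors exchanged in the first case.
\end{proof}

\section{Proof of the main estimate}\label{sec:proof}

We work in the configuration model and condition on the state at time $0$. By Lemma \ref{lem:start} we may assume that it is deterministic, with $X_0\sim d\delta_BB_0$ and $Y_0\sim d\delta_RR_0$. The ratios $X_0/V$ and $Y_0/U$ and their reciprocals are then tight. Constants $C$ depend only on $d$, $\beta$ and $\rho$, and constants $C_\eps$ also on $\eps$. Martingales are taken in the natural filtration of the chain \eqref{eq:rates}.

We use the following standard fact \cite[Section 6.4]{EK}. The number of transitions of given kinds up to time $t\le\infty$ can be written as $\Pi(A_t)$, where $A_t$ is the integral of their rate over $[0,t]$ and $\Pi$ is a unit rate Poisson process. Hence this number is whp zero if $A_t\to0$ in probability. By the strong law for $\Pi$, it is $\sim A_t$ if $A_t\to\infty$ in probability.

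While $X+Y>0$, define
\[
\lambda=\frac{\beta X+\rho Y}{S},\qquad
g=\frac{(d-1)Z+1}{S}-1=d-2-\frac{(d-1)(X+Y)-d}{S}.
\]
Once $X+Y=0$, put $\lambda=0$ and $g=d-2$. The last expression for $g$ shows that in every state
\begin{equation}\label{eq:key}
|g-(d-2)|\le C\lambda .
\end{equation}
By \eqref{eq:rates}, the drift of $X$ is
\[
\frac XS\Big((d-2)\beta Z-2\beta(X-1)-(\beta+\rho)Y\Big)
=X\Big(\beta\,\frac{(d-2)Z-X-Y+2}{S}-\lambda\Big)=(\beta g-\lambda)X .
\]
By symmetry the drift of $Y$ is $(\rho g-\lambda)Y$. Rings occur at total rate $\lambda S$. Each lowers $S$ by $2$, and with probability $Z/S$ it lowers $Z$ by $d$. So the drifts of $Z$ and $S$ are $-d\lambda Z$ and $-2\lambda S$. Accordingly, set
\[
\theta_t=\exp\Big(-\int_0^t\lambda_v\dd v\Big),\qquad u_t=\int_0^tg_v\dd v,
\]
\[
\ol X_t=X_0\theta_te^{\beta u_t},\qquad \ol Y_t=Y_0\theta_te^{\rho u_t},\qquad \ol Z_t=Z_0\theta_t^d,\qquad \ol S_t=S_0\theta_t^2 .
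\]
The state space is finite, so by Dynkin's formula and integration by parts
\[
M^Q_t=Q_t/\ol Q_t
\]
is a martingale started at $1$ for each $Q\in\{X,Y,Z,S\}$. Integrating \eqref{eq:key} gives, along every trajectory,
\begin{equation}\label{eq:growth}
\theta_t^{C}\le\frac{\ol X_t}{X_0e^{\beta(d-2)t}}\le\theta_t^{-C},\qquad
\theta_t^{C}\le\frac{\ol Y_t}{Y_0e^{\rho(d-2)t}}\le\theta_t^{-C}.
\end{equation}

Fix $0<\eps<1/2$. The process $\theta$ is continuous and nonincreasing. Let $\tau_1$ and $\tau_2$ be the first times at which it equals $1-\eps$ and $\eps$ respectively.

\begin{lemma}\label{lem:conc}
Whp $\tau_2<\infty$, and uniformly for $\tau_1\le t\le\tau_2$,
\[
X_t\sim dV\theta_te^{\beta u_t},\qquad Y_t\sim dU\theta_te^{\rho u_t},\qquad Z_t\sim dN\theta_t^d,\qquad S_t\sim dN\theta_t^2 .
\]
\end{lemma}

\begin{proof}
Let $q_t$ be the rate at which $Q$ jumps. The jumps of $M^Q$ have size at most $d/\ol Q_t$, so for $T\ge0$ Doob's inequality gives
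\begin{equation}\label{eq:doob}
\E\sup_{t\ge T}\big(M^Q_{t\wedge\tau_2}-M^Q_{T\wedge\tau_2}\big)^2\le4d^2\,\E\int_T^\infty\mathbf 1_{\{t<\tau_2\}}\frac{q_t}{\ol Q_t^{\,2}}\dd t .
\end{equation}
For $Q=Z$ and $Q=S$ we have $q_t\le dN\lambda_t$, and $\ol Q_t\ge\eps^dQ_0$ before $\tau_2$. Also $\int_0^{\tau_2}\lambda_t\dd t\le\log(1/\eps)$. The right side of \eqref{eq:doob} is therefore at most $C_\eps/N$, and taking $T=0$ proves the claims for $Z$ and $S$.

For $Q=X$ we have $q_t\le(\beta+\rho)X_t$. By \eqref{eq:growth}, the integrand is at most $C_\eps M^X_te^{-\beta t}/X_0$. As $\E M_t^X=1$, we obtain
\begin{equation}\label{eq:var}
\E\sup_{t\ge T}\big(M^X_{t\wedge\tau_2}-M^X_{T\wedge\tau_2}\big)^2\le\frac{C_\eps e^{-\beta T}}{X_0}.
\end{equation}

Now fix $T$. Since $g\le C$, we have $\E X_t\le X_0e^{Ct}$ and $\E Y_t\le Y_0e^{Ct}$. So the expected number of rings in $[0,T]$ is $o(N)$. Each ring changes $X+Y$ and $S$ by at most $d$, and hence $\sup_{t\le T}\lambda_t\to0$ in probability. In particular $\theta_T\sim1$, and whp $\tau_1>T$. We claim that for every $\eta>0$,
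\begin{equation}\label{eq:limit}
\lim_{T\to\infty}\limsup_{N\to\infty}\,\pr\Big(\sup_{t\ge T}\Big|M^X_{t\wedge\tau_2}-\frac{dV}{X_0}\Big|>\eta\Big)=0 .
\end{equation}
If $B_0\to\infty$, then $dV/X_0\to1$, and this follows from \eqref{eq:var} with $T=0$. Suppose that $B_0$ is constant. Collisions involving a blue half-edge occur at rate at most $C\lambda_tX_t$, whose integral over $[0,T]$ tends to $0$ in probability. Thus whp $X_T=\widehat X_T$, and \eqref{eq:growth} gives
\[
M^X_T\sim e^{-\beta(d-2)T}\widehat X_T/X_0 .
\]
Now \eqref{eq:limit} follows from \eqref{eq:V} and \eqref{eq:var}.

The ratio $dV/X_0$ is bounded away from zero in probability, whereas $M^X_t=0$ for all large $t$. So \eqref{eq:limit} forces $\tau_2<\infty$ whp. Since whp $\tau_1>T$ for each fixed $T$, it also proves the claim for $X$. The claim for $Y$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
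By symmetry it suffices to treat $R_\fin$ and $D_\fin$. We estimate the corresponding integrated rates
\[
A_R=\int_0^\infty\frac{\rho Y_tZ_t}{S_t}\dd t,\qquad A_D=\int_0^\infty\frac{(\beta+\rho)X_tY_t}{S_t}\dd t .
\]

\emph{Step 1: between $\tau_1$ and $\tau_2$.}
Put $\tilde x=X_t/(dN\theta_t)$ and $\tilde y=Y_t/(dN\theta_t)$. Recall that $X+Y=S+1-Z$, and that $\eps\le\theta_t\le1-\eps$ on this interval. Lemma \ref{lem:conc} gives, uniformly,
\[
\tilde x+\tilde y\sim h(\theta_t),\qquad \tilde y\sim K\tilde x^{\gamma}.
\]
As a function of $\log x$, the quantity $\log(x+Kx^\gamma)$ has derivative at least $\alpha$, whatever the value of $K$. Comparing with \eqref{eq:xy}, we conclude that, uniformly on $[\tau_1,\tau_2]$,
\begin{equation}\label{eq:profile}
X_t\sim dN\theta_t\,x(\theta_t),\qquad Y_t\sim dN\theta_t\,y(\theta_t).
\end{equation}
Substitute $s=\theta_t$, so that $\mathrm{d}t=-S\dd s/\big(s(\beta X+\rho Y)\big)$. The contributions of $[\tau_1,\tau_2]$ to $A_R$ and $A_D$ become
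\begin{equation}\label{eq:middle}
\begin{aligned}
\int_\eps^{1-\eps}\frac{\rho YZ}{\beta X+\rho Y}\,\frac{\mathrm{d}s}{s}&\sim N\int_\eps^{1-\eps}f_R\dd s,\\
\int_\eps^{1-\eps}\frac{(\beta+\rho)XY}{\beta X+\rho Y}\,\frac{\mathrm{d}s}{s}&\sim N\int_\eps^{1-\eps}f_D\dd s .
\end{aligned}
\end{equation}
By Lemma \ref{lem:F} i) and \eqref{eq:h}, the right sides are at most $CN(1\wedge K)$, and they differ from $NF_R(K)$ and $NF_D(K)$ by at most $C\eps^\alpha N(1\wedge K)$.

\medskip
\emph{Step 2: before $\tau_1$ and after $\tau_2$.}
Let $M^*=\sup_tM^Y_t$. As $M^Y$ is a nonnegative martingale, $\pr(M^*\ge L)\le1/L$ for all $L>0$. The integrands of $A_R$ and $A_D$ are both at most $(\beta+\rho)Y_t$, and $Y_t\le M^*\ol Y_t$.

Before $\tau_1$ we have $\theta_t\ge1/2$, so by \eqref{eq:growth} $\ol Y_t$ is within constant factors of $Y_0e^{\rho(d-2)t}$. Therefore
\begin{equation}\label{eq:early}
\int_0^{\tau_1}Y_t\dd t\le CM^*\,\ol Y_{\tau_1}.
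\end{equation}

For the times after $\tau_2$, note that $Z/S$ is a nonnegative supermartingale. Indeed, at a ring with $Z>0$ we have $S\ge d$, and the new value has conditional mean
\[
\frac{Z-dZ/S}{S-2}=\frac ZS\cdot\frac{S-d}{S-2}\le\frac ZS .
\]
By Lemma \ref{lem:conc}, $Z_{\tau_2}/S_{\tau_2}\sim\eps^{d-2}\le\eps$. By the maximal inequality, with probability at least $1-d\eps-o(1)$ we have $Z_t/S_t\le1/d$ for all $t\ge\tau_2$. On this event, from $\tau_2$ until $Y$ is absorbed at $0$, the logarithmic derivative of $\ol Y$ is
\[
\rho g-\lambda=\rho\Big(\frac{(d-1)Z}{S}-1\Big)-\frac{\beta X+\rho(Y-1)}{S}\le-\frac\rho d .
\]
Consequently, on the same event,
\begin{equation}\label{eq:late}
\int_{\tau_2}^\infty Y_t\dd t\le CM^*\,\ol Y_{\tau_2}.
\end{equation}

At $t=\tau_1$ and $t=\tau_2$, Lemma \ref{lem:conc} and \eqref{eq:profile} give $\ol Y_t\sim(Y_0/U)N\theta_t\,y(\theta_t)$. At these times $y(\theta_t)\le C\eps^\alpha(1\wedge K)$, by Lemma \ref{lem:F} i) and \eqref{eq:h}. Combining this with \eqref{eq:middle}, \eqref{eq:early} and \eqref{eq:late}, we find that with probability at least $1-d\eps-o(1)$,
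\begin{equation}\label{eq:error}
\frac{|A_R-NF_R(K)|+|A_D-NF_D(K)|}{N(1\wedge K)}\le C\Big(1+\frac{M^*Y_0}{U}\Big)\eps^\alpha .
\end{equation}

\medskip
\emph{Step 3: from rates to counts.}
The variable $M^*Y_0/U$ is tight, and neither it nor the left side of \eqref{eq:error} depends on $\eps$. So the left side tends to $0$ in probability. Exchanging the colors shows that $|A_D-NF_D(K)|$ is also negligible compared with $N(1\wedge K^{-1/\gamma})$. The lower bounds in Lemma \ref{lem:F} ii) now give
\[
A_R\sim NF_R(K),\qquad A_D\sim NF_D(K).
\]
Finally, since $B_0+R_0=o(N)$,
\[
\frac{N(1\wedge K)}{R_0}=\min\Big(\frac N{R_0},\ \frac U{R_0}\Big(\frac NV\Big)^{\gamma}\Big)\to\infty
\]
in probability, and likewise $N(1\wedge K^{-1/\gamma})/B_0\to\infty$. By the same lower bounds, $A_R/R_0\to\infty$ and $A_D\to\infty$ in probability. The Poisson representation gives $R_\fin-R_0\sim A_R$ and $D_\fin\sim A_D$, and $R_0$ is negligible compared with $A_R$. Hence $R_\fin\sim NF_R(K)$ and $D_\fin\sim NF_D(K)$.
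\end{proof}

\end{document}
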